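\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{A Short Proof of the Extremal Inequality\\ for Long Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Courtade and Jiao proved an inequality among the six pairwise mutual informations of a Markov chain $U-\X-\Y-V$ whose middle pair is jointly Gaussian. We give a direct proof for all dimensions, all covariances and all $U,V$. The scalar case takes three applications of Jensen's inequality, and the vector case follows by the chain rule. The proof needs no extremizer, limiting argument or Fisher information, and it does not assume the entropy power inequality. It also determines the cases of equality.
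\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the following theorem of Courtade and Jiao \cite{CJ}.

\begin{theorem}\label{thm:main}
Let $\Y=\X+\Z$, where $\X$ and $\Z$ are independent Gaussian vectors in $\mathbb{R}^n$ with arbitrary means and positive definite covariances $\Sigma_X$ and $\Sigma_Z$. Every Markov chain $U-\X-\Y-V$ satisfies
\begin{align}
e^{-\frac2n(I(\Y;U)+I(\X;V))}\geq
\frac{|\Sigma_X|^{1/n}}{|\Sigma_X+\Sigma_Z|^{1/n}}\,e^{-\frac2n(I(\X;U)+I(\Y;V))}
+e^{-\frac2n(I(\X;\Y)+I(U;V))}.\label{eq:main}
\end{align}
\end{theorem}

We work in nats; \cite{CJ} states the same inequality in bits. For white sources and constant $V$, it is due to Oohama \cite{Oohama}. With $V$ present, it gives in a few lines the sum-rate converse of Wagner, Tavildar and Viswanath \cite{WTV} for two-encoder Gaussian source coding \cite[Section I-A]{CJ}.

\subsection{A symmetric form of the inequality}

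Conditioning on $U$ multiplies the density of $(\X,\Y)$ by a function of $x$, and conditioning on $V$ multiplies it by a function of $y$. Neither changes the bilinear term in the exponent. This is the only structure the proof uses.

\begin{definition}
Let $\X,\Y$ be random vectors in $\mathbb{R}^n$ with finite second moments, not necessarily Gaussian. The triple $(\X,\Y,W)$ is \emph{admissible} if, given $W=w$, the pair $(\X,\Y)$ has a density of the form
\begin{align}
f_w(x)\,g_w(y)\,e^{x^Ty}\label{eq:form}
\end{align}
with $f_w,g_w\geq0$ measurable, and if $h(\X,\Y|W)>-\infty$.
\end{definition}

For an admissible triple, the entropy of any set of coordinates, given $W$ and any other coordinates, is finite. Indeed, the second moments bound all such entropies from above, and each occurs in a chain-rule expansion of $h(\X,\Y|W)$. Write $N(\X|W)=\frac{1}{2\pi e}e^{\frac2n h(\X|W)}$ for conditional entropy power.

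\begin{theorem}\label{thm:sym}
Every admissible triple satisfies
\begin{align}
e^{-\frac2n I(\X;\Y|W)}+N(\X|\Y,W)\,N(\Y|\X,W)\leq1.\label{eq:sym}
\end{align}
\end{theorem}

Once the noise is whitened, dividing \eqref{eq:main} by its left side gives exactly \eqref{eq:sym} with $W=(U,V)$.

\subsection{Relation to earlier proofs}

The proof in \cite{CJ} shows that a dual functional has a minimizer. It then uses the doubling technique of Geng and Nair \cite{GN}, together with a characterization of the normal law, to find a conditionally Gaussian minimizer, and it finishes with the entropy power inequality (EPI). Courtade's strong EPI \cite{Courtade} extends Theorem \ref{thm:main} to non-Gaussian $\X$; its proof uses doubling, weak convergence and the EPI. Wang and Chen \cite{WC} obtain another generalization by differentiating along a Gaussian perturbation path in a product space (see also \cite{XC}). The proof below uses none of these tools. It bounds one conditional entropy by writing down a trial density.

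Several ingredients are borrowed. The closest in method is Rioul's proof of the classical EPI \cite{Rioul}, from which we take the pattern of passing to independent normal variables, rotating them, and using concavity of the logarithm. The change of variables is Rosenblatt's \cite{Rosenblatt}, and the linearization in $\lambda$ follows Lieb \cite{Lieb}. Lemma \ref{lem:K} starts from Hoeffding's covariance identity \cite{Hoeffding}, whose kernel Saumard \cite{Saumard} normalizes to a probability density to prove weighted Poincar\'e inequalities. Atalik, K\"ose and Gastpar \cite{AKG} derive entropy bounds by differentiating a posterior mean in the natural parameter; we differentiate the posterior distribution function. Conditioning on the past of one vector and the future of another is a standard device \cite{CK}, and a two-letter version appears in \cite[Lemma 1]{CJ}. What is added here is the trial density \eqref{eq:q} and the estimate \eqref{eq:K} that makes it effective.

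Section \ref{sec:scalar} treats one dimension. Section \ref{sec:vector} deduces Theorems \ref{thm:sym} and \ref{thm:main}, and Section \ref{sec:closing} records a consequence. The conditions for equality are proved in the Appendix.

\section{Scalar Setting}\label{sec:scalar}

For $0<\lambda<1$, put $\bar\lambda=1-\lambda$ and $H(\lambda)=-\lambda\log\lambda-\bar\lambda\log\bar\lambda$. In this section we prove the following linearized form of \eqref{eq:sym}.

\begin{theorem}\label{thm:scalar}
Let $(X,Y)$ have density $f(x)g(y)e^{xy}$ on $\mathbb{R}^2$, with finite second moments and finite entropy. For $0<\lambda<1$,
\begin{align}
\lambda I(X;Y)\geq\bar\lambda\big(h(X|Y)+h(Y|X)-\log(2\pi e)\big)+\tfrac12H(\lambda).\label{eq:scalar}
\end{align}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:scalar}}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. If $X$ has a continuous distribution function $F$, then $A=\Phi^{-1}(F(X))$ is standard normal, and so $\EE\log\varphi(A)=-\frac12\log(2\pi e)$.

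\begin{lemma}\label{lem:K}
Let $X$ be a real random variable with density $p$, finite variance and finite entropy. The function $K(x)=\Cov(X,\mathbf{1}_{\{X>x\}})$ satisfies $0\leq K\leq\EE|X|$ and
\begin{align}
\EE\log K(X)\geq h(X)-\log(2\pi e).\label{eq:K}
\end{align}
\end{lemma}

\begin{proof}
The bound $K\leq\EE|X|$ is immediate. Let $F$ be the distribution function of $X$, and put $k(u,v)=\min(u,v)-uv$. Writing $X=\int(\mathbf{1}_{\{X>t\}}-\mathbf{1}_{\{0>t\}})\,dt$ and using Fubini's theorem gives Hoeffding's identity
\begin{align}
K(x)=\int k(F(x),F(t))\,dt\geq0.\label{eq:hoeffding}
\end{align}
For a standard normal variable, $K(s)=\int_s^\infty t\varphi(t)\,dt=\varphi(s)$, so the same identity reads
\begin{align}
\varphi(s)=\int k(\Phi(s),\Phi(t))\,dt.\label{eq:normal}
\end{align}

Let $X'$ be an independent copy of $X$, and set
\[
A=\Phi^{-1}(F(X)),\qquad A'=\Phi^{-1}(F(X')),\qquad
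L=\frac{k(\Phi(A),\Phi(A'))}{\varphi(A)\varphi(A')}>0.
\]
By \eqref{eq:normal} and symmetry, $\EE[L|X]=\EE[L|X']=1$. Restricting the integral in \eqref{eq:hoeffding} to $\{p>0\}$ gives
\begin{align}
K(X)\geq\EE\left[\frac{k(F(X),F(X'))}{p(X')}\,\Big|\,X\right]
=\varphi(A)\,\EE\left[L\,\frac{\varphi(A')}{p(X')}\,\Big|\,X\right].\label{eq:restrict}
\end{align}
Since $\EE[L|X]=1$, Jensen's inequality with weight $L$ yields
\begin{align}
\log K(X)\geq\log\varphi(A)+\EE\left[L\log\frac{\varphi(A')}{p(X')}\,\Big|\,X\right].\label{eq:jensen}
\end{align}
Take expectations. The last logarithm is an integrable function of $X'$, and $\EE[L|X']=1$, so the weight drops out:
\[
\EE\log K(X)\geq\EE\log\varphi(A)+\EE\log\varphi(A')-\EE\log p(X')=h(X)-\log(2\pi e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Let $p(y)$ and $F(y)$ be the density and distribution function of $Y$, and let $J_Y$ be the open interval on which $0<F(y)<1$. The convex function $M(y)=\int f(x)e^{xy}dx$ is almost surely finite at $Y$, because $p(y)=g(y)M(y)$. Hence it is finite on all of $J_Y$, and
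\[
p(x|y)=f(x)e^{xy}/M(y),\qquad y\in J_Y,
\]
is an exponential family. Let $F(x|y)$ be its distribution function. Differentiation under the integral sign is valid on the open parameter interval $J_Y$, and $\partial_y\log p(x|y)=x-\EE[X|Y=y]$. Therefore
\begin{align}
-\partial_yF(x|y)=\Cov(X,\mathbf{1}_{\{X>x\}}\,|\,Y=y)=:K_y(x).\label{eq:derivative}
\end{align}
This is the function of Lemma \ref{lem:K} for the density $p(\cdot|y)$.

The set $J_X=\{x:0<F(x|y)<1\}$ does not depend on $y$, and $(X,Y)\in J_X\times J_Y$ almost surely. On this rectangle define
\[
a(x,y)=\Phi^{-1}(F(x|y)),\qquad b(y)=\Phi^{-1}(F(y)),\qquad
c=\sqrt{\lambda}\,b-\sqrt{\bar\lambda}\,a,
\]
and let $A,B,C$ be the values of $a,b,c$ at $(X,Y)$. Given $Y$, the variable $A$ is standard normal. Thus $A$ and $B$ are independent standard normal variables, and $C$ is standard normal too.

By \eqref{eq:derivative}, the function $y\mapsto\Phi(c(x,y))$ is nondecreasing, and its derivative is almost everywhere equal to
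\begin{align}
q(y|x):=\varphi(c)\left(\sqrt{\lambda}\,\frac{p(y)}{\varphi(b)}+\sqrt{\bar\lambda}\,\frac{K_y(x)}{\varphi(a)}\right).\label{eq:q}
\end{align}
Since $\Phi$ takes values in $[0,1]$, we have $\int_{J_Y}q(y|x)\,dy\leq1$. Jensen's inequality then gives $\EE\log\frac{q(Y|X)}{p(Y|X)}\leq0$, that is,
\begin{align}
-h(Y|X)\geq\EE\log q(Y|X).\label{eq:gibbs}
\end{align}

For $s,t\geq0$, concavity of the logarithm gives
\[
\log\big(\sqrt{\lambda}\,s+\sqrt{\bar\lambda}\,t\big)
\geq\lambda\log\frac{s}{\sqrt{\lambda}}+\bar\lambda\log\frac{t}{\sqrt{\bar\lambda}}
=\lambda\log s+\bar\lambda\log t+\tfrac12H(\lambda).
\]
Applied to \eqref{eq:q}, this shows that
\[
\log q(Y|X)\geq\lambda\log p(Y)+\bar\lambda\log K_Y(X)+\tfrac12H(\lambda)
+\big[\log\varphi(C)-\lambda\log\varphi(B)-\bar\lambda\log\varphi(A)\big].
\]
The bracket has mean zero because $A,B,C$ are all standard normal. By Lemma \ref{lem:K}, applied given $Y=y$, the variable $\log K_Y(X)$ is integrable with mean at least $h(X|Y)-\log(2\pi e)$. So \eqref{eq:gibbs} implies
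\[
-h(Y|X)\geq-\lambda h(Y)+\bar\lambda\big(h(X|Y)-\log(2\pi e)\big)+\tfrac12H(\lambda).
\]
Adding $\lambda h(Y)+\bar\lambda h(Y|X)$ to both sides gives \eqref{eq:scalar}.
\end{proof}

\begin{remark}
The Gaussian case explains the choice of $q$. If $(X,Y)$ is Gaussian with correlation $\rho$ and $\lambda=1-\rho^2$, then $C$ is the standardized residual of $Y$ given $X$, and $q$ is the true conditional density.
\end{remark}

\section{Vector Setting}\label{sec:vector}

\subsection{Proof of Theorem \ref{thm:sym}}

For an admissible triple in dimension $n$, define
\[
\Delta_\lambda(\X,\Y|W)=\lambda I(\X;\Y|W)
-\bar\lambda\big(h(\X|\Y,W)+h(\Y|\X,W)-n\log(2\pi e)\big)-\tfrac n2H(\lambda).
\]
Put $W_i=(W,\X_{<i},\Y_{>i})$. Given $W_i$, the density of $(X_i,Y_i)$ is proportional to
\[
\left(\int f_w(x)\,e^{x_{>i}^Ty_{>i}}\,dx_{>i}\right)
\left(\int g_w(y)\,e^{x_{<i}^Ty_{<i}}\,dy_{<i}\right)e^{x_iy_i}.
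\]
The first factor does not involve $y_i$, and the second does not involve $x_i$. So Theorem \ref{thm:scalar} applies for almost every value of $W_i$, and averaging gives $\Delta_\lambda(X_i,Y_i|W_i)\geq0$. By the chain rule, and because conditioning reduces entropy,
\begin{align*}
I(\X;\Y|W)&=\sum_iI(X_i;\Y|\X_{<i},W)\geq\sum_iI(X_i;Y_i|W_i),\\
h(\X|\Y,W)&=\sum_ih(X_i|\X_{<i},\Y,W)\leq\sum_ih(X_i|Y_i,W_i),\\
h(\Y|\X,W)&=\sum_ih(Y_i|\Y_{>i},\X,W)\leq\sum_ih(Y_i|X_i,W_i).
\end{align*}
Hence
\begin{align}
\Delta_\lambda(\X,\Y|W)\geq\sum_{i=1}^n\Delta_\lambda(X_i,Y_i|W_i)\geq0.\label{eq:tensor}
\end{align}
Let $S,T>0$ be the first and second terms on the left of \eqref{eq:sym}, and choose $\lambda=S/(S+T)$. Then
\begin{align}
\log(S+T)=\lambda\log\frac{S}{\lambda}+\bar\lambda\log\frac{T}{\bar\lambda}
=-\frac2n\Delta_\lambda(\X,\Y|W)\leq0,\label{eq:choice}
\end{align}
which is \eqref{eq:sym}.\qed

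\subsection{Proof of Theorem \ref{thm:main}}

Centering $\X,\Y$ and multiplying both by $\Sigma_Z^{-1/2}$ changes no term of \eqref{eq:main}. So assume that the means vanish and $\Sigma_Z=I_n$, and put $W=(U,V)$. The quantities $I(\Y;U)$, $I(\X;V)$ and $I(U;V)$ are at most $I(\X;\Y)<\infty$. The Markov property gives
\begin{align*}
I(\X;U|\Y)&=I(\X;U)-I(\Y;U),\\
I(\Y;V|\X)&=I(\Y;V)-I(\X;V),\\
I(\X;\Y|W)&=I(\X;\Y|U)-I(\X;V|U)=I(\X;\Y)-I(\Y;U)-I(\X;V)+I(U;V).
\end{align*}
Also, $N(\Y|\X)=1$ and $N(\X|\Y)=N(\X)/N(\Y)$, which is the ratio of determinants in \eqref{eq:main}. Dividing \eqref{eq:main} by its left side therefore gives the equivalent inequality
\begin{align}
e^{-\frac2nI(\X;\Y|W)}
+N(\X|\Y)e^{-\frac2nI(\X;U|\Y)}\cdot N(\Y|\X)e^{-\frac2nI(\Y;V|\X)}\leq1.\label{eq:divided}
\end{align}
If $I(\X;U)$ or $I(\Y;V)$ is infinite, the second term vanishes and \eqref{eq:divided} holds.

Otherwise, the densities $r_1=dP_{\X U}/d(P_\X\times P_U)$ and $r_2=dP_{\Y V}/d(P_\Y\times P_V)$ exist. By the Markov property, the density of $(\X,\Y)$ given $W=(u,v)$ is proportional to
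\[
p_\X(x)\,e^{-\|y-x\|^2/2}\,r_1(x,u)\,r_2(y,v),
\]
which has the form \eqref{eq:form}. The Markov property also gives
\[
h(\X|\Y,W)=h(\X|\Y)-I(\X;U|\Y),\qquad h(\Y|\X,W)=h(\Y|\X)-I(\Y;V|\X).
\]
Both are finite, and $h(\X,\Y|W)$ is at least their sum. Thus $(\X,\Y,W)$ is admissible, and \eqref{eq:divided} is exactly \eqref{eq:sym}.\qed

\subsection{Conditions for equality}

If $I(\X;U)$ or $I(\Y;V)$ is infinite, \eqref{eq:divided} shows that equality holds in \eqref{eq:main} exactly when $I(\X;\Y|U,V)=0$. The remaining case is as follows.

\begin{proposition}\label{prop:eq}
Suppose that $I(\X;U)$ and $I(\Y;V)$ are finite. Equality holds in \eqref{eq:main} if and only if there is a constant $\alpha>0$ such that, given almost every value of $(U,V)$, the vectors $\X$ and $\Y$ are jointly Gaussian with cross-covariance $\alpha\Sigma_Z$.
\end{proposition}

\begin{remark}
The equality clause in \cite[Section III]{CJ} asks that $\X$ given $U$ be Gaussian with a fixed covariance proportional to $\Sigma_Z$. For constant $V$ this agrees with Proposition \ref{prop:eq}, since the cross-covariance is then the conditional covariance of $\X$. For general $V$ the clause needs the amendment above. For example, $n=1$, constant $U$ and $V=\operatorname{sign}(Y)$ satisfy it, but give strict inequality.
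\end{remark}

\section{Closing Remarks}\label{sec:closing}

Apart from ensuring finiteness, Gaussianity of $\X$ was used only to evaluate $N(\X)/N(\Y)$. Hence \eqref{eq:main} holds for any $\X$ with finite second moments and finite entropy, with $N(\X)/N(\Y)$ in place of the ratio of determinants. Taking $U$ constant and multiplying by $N(\Y)$ gives
\[
N(\Y)\,e^{-\frac2nI(\X;V)}\geq N(\X)\,e^{-\frac2nI(\Y;V)}+N(\Z).
\]
For such $\X$, the same argument therefore proves Courtade's strong EPI \cite{Courtade}. Taking $V$ constant as well gives the classical EPI with one Gaussian summand.

\appendices
\section{Proof of Proposition \ref{prop:eq}}

After the normalization $\Sigma_Z=I_n$, it suffices to prove the following: an admissible triple gives equality in \eqref{eq:sym} if and only if $(\X,\Y)$ is conditionally Gaussian given $W$, with cross-covariance $\alpha I_n$ for a constant $\alpha>0$.

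\medskip
\noindent\textbf{Equality in Lemma \ref{lem:K} forces $X$ to be Gaussian.}
If \eqref{eq:K} is tight, then \eqref{eq:restrict} and \eqref{eq:jensen} are tight almost surely. Since $k>0$ on $(0,1)^2$, the first of these shows that $p>0$ almost everywhere on the interval $\{0<F<1\}$. Since $L>0$, the second shows that $\varphi(A')/p(X')$ is almost surely a constant $\sigma$. So the locally absolutely continuous function $\Phi^{-1}\circ F$ has derivative $1/\sigma$ almost everywhere on that interval, and is affine there. It maps the interval onto $\mathbb{R}$, so the interval is $\mathbb{R}$ and $X$ is Gaussian.

\medskip
\noindent\textbf{Equality in \eqref{eq:sym} forces $(\X,\Y)$ to be Gaussian given $W$.}
If $S+T=1$, then \eqref{eq:choice} and \eqref{eq:tensor} give $\Delta_\lambda(X_1,Y_1|W_1)=0$ for $\lambda=S$. The application of Lemma \ref{lem:K} in the proof of Theorem \ref{thm:scalar} must then be tight. Thus $X_1$ is Gaussian given $(Y_1,W_1)$, that is, given $(\Y,W)$.

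Applying one orthogonal matrix to both $\X$ and $\Y$ preserves admissibility, $S$ and $T$. Hence $\theta^T\X$ is Gaussian given $(\Y,W)$ for each unit vector $\theta$, and almost surely this holds for a countable dense set of $\theta$ simultaneously. By continuity of characteristic functions, $\X$ is Gaussian given $(\Y,W)$. Its conditional density is proportional to $f_w(x)e^{x^Ty}$, so $\log f_w$ agrees almost everywhere with a quadratic polynomial, for almost every $w$. Exchanging $\X$ and $\Y$ shows the same for $\log g_w$. The density \eqref{eq:form} is therefore Gaussian.

\medskip
\noindent\textbf{The conditionally Gaussian case.}
By \eqref{eq:form}, the inverse covariance of $(\X,\Y)$ given $W$ has the form
\[
\begin{pmatrix}P&-I_n\\-I_n&Q\end{pmatrix},\qquad Q\succ P^{-1}\succ0,
\]
where $P$ and $Q$ may depend on $W$. The covariances of $\X$ given $(\Y,W)$, of $\Y$ given $(\X,W)$, and of $\Y$ given $W$ are $P^{-1}$, $Q^{-1}$ and $(Q-P^{-1})^{-1}$, respectively. The cross-covariance given $W$ is $(QP-I_n)^{-1}$.

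The matrix $(QP)^{-1}$ is similar to $Q^{-1/2}P^{-1}Q^{-1/2}$, so it is diagonalizable with eigenvalues in $(0,1)$. Draw $W$, and then let $\xi$ be one of these $n$ eigenvalues chosen uniformly at random. The Gaussian entropy formula gives
\[
S=\exp\EE\log(1-\xi),\qquad T=\exp\EE\log\xi.
\]
By strict concavity of the logarithm, $S+T=1$ if and only if $\xi$ is almost surely constant. This happens exactly when $(QP-I_n)^{-1}=\alpha I_n$ for a constant $\alpha>0$, namely $\alpha=\xi/(1-\xi)$.\qed

\end{document}
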